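\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\D{\mathbb{D}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gap}{gap}

\title{Square-root concentration in quenched Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour the Voronoi cells of a set $\eta$ of $n$ uniform points in the unit square $S$ red or blue by fair coins, and let $H_S$ be the event of a red horizontal crossing. Ahlberg, de la Riva and Griffiths showed that $\P(H_S|\eta)$ deviates from $1/2$ by $t$ with probability at most $4\exp(-t\,e^{(\log\log n)^2})$. We replace $e^{(\log\log n)^2}$ by $n^{1/2-o(1)}$, and obtain Gaussian tails with variance $n^{-1+o(1)}$ for $t\le n^{-1/3}$. The same bounds hold for rectangles, and in that generality we show that the exponent $1/2$ is best possible. The proof uses the recently established Cardy formula for annealed Voronoi percolation.
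\end{abstract}

\section{Introduction}

In their 1999 paper on noise sensitivity, Benjamini, Kalai and Schramm~\cite{BKS} asked how much a random tessellation reveals about a percolation process that is later run on it. Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT} proved that it reveals asymptotically nothing about crossings. Their theorem has since been sharpened by Vanneuville~\cite{Van}, who bounded the variance, and by Ahlberg, de la Riva and Griffiths~\cite{ARG}, who bounded the tails. This paper is concerned with the true rate of convergence.

Let $\eta$ consist of $n$ independent uniform points in a rectangle $R$. Divide $R$ into the Voronoi cells of $\eta$, colour these red or blue by independent fair coins, and write $\P_R$ for the resulting measure. Let $H_R$ be the event that a red path joins the left and right sides of $R$. For the unit square $S$ we have $\P_S(H_S)=1/2$, and the main theorem of~\cite{ARG} states that for large $n$ and all $t>0$
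\begin{equation}\label{eq:ARG}
\P_S\big(|\P(H_S|\eta)-1/2|\ge t\big)\le4\exp\big(-t\,e^{(\log\log n)^2}\big).
\end{equation}
For the Poisson version of the model, Vanneuville bounded the variance of the conditional probability by $Cn\,\alpha_4(\sqrt n)^2$, where $\alpha_4$ is the four-arm probability, and asked whether a power of $n$ can be gained. By the recent preprints~\cite{OAcardy,OAamp} his bound is of order $n^{-1/4}$. As far as we know, these are the best estimates to date. Our main result improves both.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $n_0$ such that for all $n\ge n_0$ and $t>0$
$$
\P_S\big(|\P(H_S|\eta)-1/2|\ge t\big)\le2\exp\Big(-n^{-\eps}\min\big\{t^2n,\sqrt{tn}\big\}\Big).
$$
In particular, this probability is at most $2\exp(-t\,n^{1/2-\eps})$.
\end{theorem}

Integration and the Borel--Cantelli lemma give the following.

\begin{corollary}
We have $\Var_S(\P(H_S|\eta))\le n^{-1+o(1)}$. If points are added to $S$ one at a time, then almost surely $|\P(H_S|\eta)-1/2|\le n^{-1/2+o(1)}$.
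\end{corollary}

\subsection{Influences and colour symmetry}

Write $\Inf_x$ for the conditional probability that the colour of the cell of $x$ is pivotal for a crossing event $H$. The arguments of~\cite{AGMT,ARG,Van} rest on the inequality
\begin{equation}\label{eq:inf}
\big|\P(H|\eta)-\P(H|\eta\setminus\{x\})\big|\le\Inf_x,
\end{equation}
or on its analogue for a small block of points. A typical influence has order $n^{-5/8}$, so this route cannot lead to a variance below $n^{-1/4}$.

What~\eqref{eq:inf} ignores is that a change of the tessellation favours neither colour, so that two four-arm probabilities nearly cancel. Beffara~\cite{Bef} identified this cancellation as the key to comparing different triangulations. The closest earlier work is~\cite{OAamp}, where the effect of inserting a point is \emph{averaged} over the Poisson process, which makes it rotation invariant, and is shown to decay faster than the inverse square of the scale. We need the effect in a \emph{fixed} tessellation, where there is no rotation invariance. We shall bound it by $n^{-1+o(1)}$.

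\subsection{Outline of the argument}

Let $R(\rho)$ be the rectangle of area one whose width is $\rho$ times its height. We fix $\rho_0>1$ throughout, consider only $\rho\in[1/\rho_0,\rho_0]$, and allow constants to depend on $\rho_0$. Theorem~\ref{thm:main} is a special case of the next result.

\begin{theorem}\label{thm:rect}
For every $\eps>0$ there exists $n_0$ such that for $R=R(\rho)$, $n\ge n_0$ and $t>0$
$$
\P_R\big(|\P(H_R|\eta)-\P_R(H_R)|\ge t\big)\le2\exp\Big(-n^{-\eps}\min\big\{t^2n,\sqrt{tn}\big\}\Big).
$$
\end{theorem}

Call a box good if the conditional crossing probabilities around it are close to Cardy's formula. The proof has three components.

The first shows that a change at scale $s$ has an effect of at most $(s/r)^{2-o(1)}$ at scale $r$, if the boxes in between are good. The four interfaces approaching the change are described by Dyson's Brownian motion on the circle. Exchanging the colours shifts their labels, and the exponent $2=\frac54+\frac34$ is the bottom of the spectrum for functions that change sign under this shift.

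The second is a martingale estimate, in which a box is revealed in one step as soon as it threatens to be bad.

The third shows that a box of side $L$, at unit density, is bad with probability at most $\exp(-L^{1-o(1)})$. The martingale alone cannot give this, since it needs the largest scales to be good. We use instead that holomorphicity of Smirnov's observable is a local and linear property. As in Painlev\'e's theorem on removable sets, it can only be destroyed by bad boxes whose total length is of order $L$.

In the opposite direction we prove the following.

\begin{theorem}\label{thm:lower}
Let $\eps>0$, and let $n$ be large.
\begin{enumerate}[\quad(a)]
\item For some $\rho\in[1,1+\eps]$ we have $\Var_{R(\rho)}\big(\P(H_{R(\rho)}|\eta)\big)\ge n^{-1-\eps}$.
\item We have $\P_S\big(\P(H_S|\eta)\ge1-\eps\big)\ge\exp(-C_\eps\, n^{2/3}\log n)$.
\end{enumerate}
\end{theorem}

A tail bound $4e^{-t\lambda_n}$ implies a variance of at most $8/\lambda_n^2$. Thus the best $\lambda_n$ for which such a bound holds uniformly in $\rho$, as it does in~\cite{ARG}, is $n^{1/2+o(1)}$.

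\subsection{Poisson Voronoi percolation}

Let $\P^\ast$ denote the model in which $\eta$ is a Poisson process of unit intensity in the plane. A \emph{quad} $Q$ is a bounded Jordan domain with four marked boundary points. Map it conformally to the upper half-plane so that these go to $0,x,1,\infty$, and put
$$
\Car(Q):=\int_0^x[u(1-u)]^{-2/3}\,du\Big/\int_0^1[u(1-u)]^{-2/3}\,du.
$$
The following is Theorem~1.1 of the preprint~\cite{OAcardy}. All our results except Theorem~\ref{thm:lower}(b) depend on it, and it is the only unpublished result that we use.

\begin{theorem}[\cite{OAcardy}]\label{thm:cardy}
For every quad $Q$, the $\P^\ast$-probability of a red crossing of $LQ$ between its first and third sides tends to $\Car(Q)$ as $L\to\infty$.
\end{theorem}

Our bound holds in this model too, which answers Vanneuville's question for crossing events.

\begin{theorem}\label{thm:poisson}
The bound of Theorem~\ref{thm:rect} holds with $\P_R$ replaced by $\P^\ast$ and $R=\sqrt n\,R(\rho)$.
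\end{theorem}

\subsection{Open problems}

Our results fall short of a complete picture in three ways. We prove the lower bound on the variance for rectangles arbitrarily close to the square, but not for the square itself. We do not remove the factor $n^{\eps}$. Finally, for fixed $t\in(0,1/2)$ the probability in Theorem~\ref{thm:main} lies between $\exp(-n^{2/3+o(1)})$ and $\exp(-n^{1/2-o(1)})$. We expect $2/3$ to be correct. A proof seems to require crossing estimates for arbitrary triangulations, of the kind conjectured in~\cite{Ben}.

\subsection{Outline of the paper}

Section~\ref{s:strands} sets up the explorations. Sections~\ref{s:crossing} and~\ref{s:arms} derive conformal invariance and arm estimates from crossing probabilities alone. These two sections adapt known arguments~\cite{Smi,SW,CN,BCL,LSW}. Similar statements for fixed Voronoi tessellations appear in~\cite{OAuniv}, but with arm estimates among the hypotheses, which we cannot afford. Sections~\ref{s:local}, \ref{s:mart} and~\ref{s:bad} contain the three components above. The upper bounds are completed in Section~\ref{s:upper}, and Theorem~\ref{thm:lower} is proved in Section~\ref{s:lower}.

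\section{Strands and explorations}\label{s:strands}

In Sections~\ref{s:strands}--\ref{s:local} the points are fixed and only the colours are random. We write $B(x,r)$ for a closed disc, $B_r:=B(0,r)$, and $Z(Q)$ for the probability of a red crossing of a quad $Q$.

A \emph{tessellation} is the division of an axis-parallel rectangle by the Voronoi cells of points in general position. Its edges and the sides of the rectangle form a graph with degrees at most three. A \emph{domain} is a union of cells homeomorphic to a closed disc. The domain \emph{spanned} by a connected set is the union of the cells that meet it, with holes filled.

We use the loop representation of Khristoforov and Smirnov~\cite{KS}. Consider the graph formed by the cells of a domain, and fix an even number of \emph{sources} at points where it has degree two (for instance, inside edges). A \emph{configuration} is a union of arcs of the graph with degree one at the sources and degree zero or two elsewhere. It consists of loops and of disjoint paths, the \emph{strands}, which pair up the sources. We choose it uniformly.

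Symmetric difference with a fixed path moves, creates or cancels sources, and preserves uniformity. On a simply connected part without interior sources, the configuration is the set of interfaces of a uniform colouring. Given the configuration outside a subdomain, it is uniform inside, with sources where it enters.

A \emph{$k$-domain} $\Omega$ has $k$ sources $u_1,\dots,u_k$ in counterclockwise order on its boundary, called \emph{marks}. If $k$ is odd there is one \emph{extra} source. A $4$-domain is a quad, with $Z(\Omega)=\P(u_1\leftrightarrow u_4)$. If $\Omega^\ast$ is obtained by shifting the labels by one, then $Z(\Omega^\ast)=1-Z(\Omega)$. For a $3$-domain we put $\tau=e^{2\pi i/3}$ and
$$
F_\Omega(z):=\sum_{j=1}^3\tau^j\,\P(z\leftrightarrow u_j),
$$
the extra source being placed on the nearest edge of the cell of $z$, or at $z$ itself if $z\in\partial\Omega$. On the arc $u_ju_{j+1}$ the function $F_\Omega$ moves monotonically along the side $[\tau^j,\tau^{j+1}]$ of an equilateral triangle, and its position there is a crossing probability.

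Let $B\subseteq\Omega$ be a connected \emph{target}, containing the extra source if there is one. Follow the strand from each mark until it touches a cell that meets $B$, remove the other cells that it has touched, and let $\Omega^B$ be the remaining component containing $B$. This is a domain with one mark for each strand that reached the target. Its law does not depend on the position of the extra source in $B$. The exploration \emph{survives} if all $k$ strands reach the target. In that case each arc of $\Omega^B$ is joined to the corresponding arc of $\Omega$ by removed cells of its own colour.

We can reach $\Omega^B$ one cell at a time, in any order. To \emph{peel} at a mark is to reveal, by a fair coin, which of the two adjacent arcs has the colour of the cell at that mark, to remove this cell, and to keep the component of $B$.

A function $h$ on $4$-domains containing $B$ is \emph{harmonic off $B$} if it equals its expected value after any peeling step that spares the cells meeting $B$. Here $h:=0$ when fewer than four marks remain. It is \emph{odd} if $h(\Omega^\ast)=-h(\Omega)$. For any $g$ the function $\Omega\mapsto\E g(\Omega^B)$ is harmonic off $B$, and it is odd if $g$ is. The main example is the following:
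\begin{equation}\label{eq:example}
\text{if two tessellations differ only inside $B$, then $Z-\tilde Z$ is odd and harmonic off $B$.}
\end{equation}
Indeed, when at most two marks remain, the pairing does not depend on what is inside.

\section{Crossing probabilities}\label{s:crossing}

In this section we study tessellations whose crossing probabilities obey Cardy's formula. A small absolute constant $c_0>0$ will be fixed in Section~\ref{s:bad}.

\begin{definition}
Consider tessellations of rectangles $U_m$ converging to a set $U$, which may be the plane, a half-plane, a quadrant or a rectangle. The sequence is \emph{critical} if, as $m\to\infty$:
\begin{enumerate}[\quad(i)]
\item the cells meeting any bounded set have diameters tending to zero;
\item $Z(Q)\to\Car(Q)$ for every polygonal quad $Q$ in the interior of $U$;
\item for every $K$, eventually all axis-parallel rectangles in $U_m\cap B_K$ with sides at least $1/K$ and aspect ratio at most $3$ are crossed in each direction with probability at least $c_0$.
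\end{enumerate}
\end{definition}

Given a \emph{centre} $o$, usually the origin, the \emph{state} of a $k$-domain is the pair $X=(\psi,\theta)$. Here $\psi$ maps the unit disc $\D$ conformally onto the domain, with $\psi(0)=o$ and $\rad X:=\psi'(0)>0$, and $\theta_1\le\dots\le\theta_k\le\theta_1+2\pi$ are the angles of the marks. Let $\gap X$ be the least difference between cyclically consecutive angles.

We allow any univalent $\psi$, and use locally uniform convergence. The states with $\rad$ in a compact subset of $(0,\infty)$ then form a compact set, so the limits below are uniform over such states. For the rest of this section, $\Omega_m$ are domains in a critical sequence whose states converge to some $X$.

\begin{lemma}\label{l:rough}
Pull back the tessellation of $\Omega_m$ to $\overline\D$ by $\psi_m$. Then, as $m\to\infty$:
\begin{enumerate}[\quad(a)]
\item the largest diameter of a cell tends to zero;
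\item $Z(Q)\to\Car(Q)$ for every quad $Q\subseteq\overline\D$;
\item a monochromatic path from $B(y,\eps)$ to distance $\delta$ from $y$ exists with probability at most $C(\eps/\delta)^c+o(1)$, where $c,C>0$ are absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the spherical metric in the plane. By Beurling's estimate, a small connected subset of $\Omega_m$ has a small preimage, uniformly in $m$. This gives (a). By the length--area lemma (see~\cite{Pom} for both tools), some circle about $y$, of radius between $\eps$ and $\sqrt\eps$, has an image of length $O(|\log\eps|^{-1/2})$. A path as in (c) meets this circle, and its image has diameter bounded below in terms of $\delta$. By (iii) and Harris' inequality we obtain a weak form of (c): the upper limit of the probability tends to zero with $\eps$, uniformly in $y$.

For (b), map $Q$ conformally to $[0,a]\times[0,1]$, and take $\eps\ll\delta\ll1$. By (ii), the rectangle $[\eps,a-\eps]\times[\delta,1-\delta]$ has a red horizontal crossing with probability nearly $\Car(Q)$. Let $M=[\eps,a-\eps]\times[0,1]$, let $K$ consist of the bottom of $M$ and the blue components in $M$ that meet it, and reveal the cells meeting $K$. If the red crossing exists, then $K$ stays below height $1-\delta$.

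Join the highest point of $K$ on each vertical side of $M$ to the nearest side of $Q$ by a horizontal segment. A blue path from the top can enter $K$ only from outside $M$. Hence it cannot reach $K$, or the bottom, without meeting one of the segments. So if $Q$ has a blue vertical crossing, the unrevealed cells contain a blue path from the top to within $o(1)$ of a segment. By the weak form of (c) this is unlikely. Thus $\liminf Z(Q)\ge\Car(Q)$, and the same bound for blue gives (b).

Finally, (b) and Harris' inequality produce separating paths in dyadic annuli with probability bounded below, which gives (c).
\end{proof}

Let $X^j_t$ be the state obtained from $X$ by running radial SLE$_6$ from the $j$th mark, stopped when the gap vanishes. Thus $\psi_t=\psi\circ g_t^{-1}$, where $g_t$ is the Loewner chain, $\rad X^j_t=e^{-t}\rad X$, and the angles have generator
$$
\cL_j:=3\partial_j^2+\sum_{l\ne j}\cot\Big(\frac{\theta_l-\theta_j}2\Big)\partial_l.
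$$

\begin{lemma}\label{l:sle}
Peel $\Omega_m$ repeatedly at $u_j$, towards the centre. The states, parametrized by the decrease in $\log\rad$, converge in law to $X^j$ on bounded time intervals, as long as the gap exceeds a fixed $\gamma>0$.
\end{lemma}

\begin{proof}
We follow~\cite[Section~3.3]{LSW}. By Lemma~\ref{l:rough}(a), the states obey the radial Loewner equation with a driving function within $o(1)$ of $\theta_j$. Peel until the elapsed time $t$ reaches $\delta^2$ or the increment $\Delta$ of $\theta_j$ reaches $\pm\delta$. The removed set then has diameter $O(\delta)$ in the disc.

Complete $u_j$ to a quad by three auxiliary marks at distance of order one. Its crossing probability is a martingale under the peeling. By Lemma~\ref{l:rough}(b) it is within $o(1)$ of Cardy's function $f$ of the four angles. Since $\cL_jf=0$, Taylor's formula gives
$$
\partial_jf\cdot\E\Delta+\tfrac12\partial_j^2f\cdot\E[\Delta^2-6t]=O(\delta^3)+o(1).
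$$
The ratio $\partial_j^2f/\partial_jf$ varies with the auxiliary marks. Two choices of these show that $\E\Delta$ and $\E[\Delta^2-6t]$ are both $O(\delta^3)+o(1)$. Skorokhod embedding now shows that the driving function converges to $\sqrt6$ times a Brownian motion. The state is a continuous function of the driving function.
\end{proof}

An \emph{observable} is a continuous function $g$ of the state which vanishes when the gap does, and for which $g(X^j_t)$ is a martingale for every $j$. It need only be defined on the states that can be reached from $X$ and have $\rad\ge a$.

\begin{lemma}\label{l:obs}
If $g$ is such an observable and the target $B$ contains $B(o,2a)$, then $\E g(\Omega_m^B)\to g(X)$, where $g:=0$ if the exploration does not survive.
\end{lemma}

\begin{proof}
For an arc of harmonic measure $\gamma$ to grow to harmonic measure $\gamma'\gg\gamma$, cells of its colour must form a long path. This is unlikely by Lemma~\ref{l:rough}(c). Hence we may stop when the gap first falls below $\gamma$, at a cost that vanishes with $\gamma$.

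Reach $\Omega_m^B$ in $k$ phases, peeling at one mark in each. Suppose we continued a phase, ignoring the target, until $\rad=a$ or the gap is below $\gamma$. By Lemma~\ref{l:sle}, the expected final value of $g$ would be within $o(1)$ of its initial value. The same is true conditionally on the moment when the phase actually ends. So each phase changes $\E g$ by $o(1)$.
\end{proof}

\begin{lemma}\label{l:smirnov}
Let $k=3$, and let $\Phi_m$ map $\Omega_m$ conformally to the triangle, with $u_j\mapsto\tau^j$. Then $F_{\Omega_m}(o)-\Phi_m(o)\to0$.
\end{lemma}

\begin{proof}
Peel at $u_1$ until the gap falls below $\gamma$. This takes bounded time, because $\theta_3-\theta_2$ decreases exponentially. Under the peeling $F(o)$ is a martingale, and $\Phi(o)$ is a martingale for SLE$_6$~\cite{Smi}. At the end two marks are close, and by Lemma~\ref{l:rough}(c) they are likely to be paired. Both quantities are then close to the vertex of the third mark. Apply Lemma~\ref{l:sle} and let $\gamma\to0$.
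\end{proof}

\section{Bounds on the number of strands}\label{s:arms}

We next recover the arm exponents of~\cite{ADA,SW} in a critical sequence. There are two cases. In the \emph{bulk} case, $V_\eps:=B_\eps$ and $x_k:=(k^2-1)/12$. In the \emph{boundary} case, $x_k:=k(k-1)/6$ and $V_\eps$ is the image of the upper half of $B_\eps$ under conformal maps that converge locally uniformly to a conformal map. These maps take the unit half-disc into the domain and its diameter into a boundary arc without marks.

Let $a_k(\eps)$ be the largest possible upper limit of the probability that at least $k$ strands reach $V_\eps$. The supremum is over critical sequences and over domains containing $V_1$ with any number of marks of the parity of $k$.

\begin{proposition}\label{p:arms}
We have $a_k(1/2)\le Ce^{-ck}$. If $k\ge3$ and $x_k<3$, then $a_k(\eps)\le C\eps^{x_k}$.
\end{proposition}

\begin{proof}
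Any path from $\partial V_1$ to $V_{1/2}$ crosses one of boundedly many small annuli, each of which has a red crossing with probability at most $1/2$, by Lemma~\ref{l:rough}(c). If $k$ strands cross, one annulus has $ck-2$ disjoint red crossings, and the BK inequality gives the first claim.

Let $s_k(\eps)$ be defined like $a_k(\eps)$, but for exactly $k$ marks. A direct computation shows that
\begin{equation}\label{eq:Psi}
\Psi(\theta):=\prod_{j<l}\sin^{1/3}\Big(\frac{\theta_l-\theta_j}2\Big)\qquad\text{satisfies}\qquad\cL_j\Psi=-\frac{k^2-1}{12}\,\Psi.
\end{equation}
Hence $\rad^{-(k^2-1)/12}\Psi$ is an observable, and Lemma~\ref{l:obs} gives
\begin{equation}\label{eq:EPsi}
\E\,\Psi(\Omega_m^{V_\eps})\le C\eps^{x_k}+o(1).
\end{equation}
In the bulk case this is because $\rad$ falls from at least $1$ to $O(\eps)$. In the boundary case we take as centre the point of $V_\eps$ corresponding to $i\eps/2$. All marks then lie in an arc of harmonic measure $O(\eps)$, so initially $\Psi\le C\eps^{x_k}$, and $\rad$ only decreases.

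To survive from $V_\eps$ to $V_{\eps/4}$, the shortest arc must be joined to $V_{\eps/4}$ by a monochromatic path. By Lemma~\ref{l:rough}(c) this has conditional probability at most $C\Psi^\alpha+o(1)$, for some $\alpha\in(0,1)$. H\"older's inequality and~\eqref{eq:EPsi} give $s_k(\eps/4)\le C\eps^{\alpha x_k}s_k(\eps)^{1-\alpha}$. By induction $s_k(\eps)\le C_k\eps^{x_k}$, for all $k\ge3$.

By the Markov property $a_k$ is submultiplicative, so $a_k(\eps)\le C\eps^4$ for large $k$. Splitting according to the last dyadic scale reached by $k+2$ strands, and with $a_{k+2}(1):=1$, we have
$$
a_k(2^{-J})\le a_{k+2}(2^{-J})+\sum_{j<J}a_{k+2}(2^{-j})\,s_k(2^{j+1-J}).
$$
Since $x_{k+2}>x_k$, downward induction on $k$ completes the proof.
\end{proof}

The next lemma says that the unexplored domain rarely reaches far. It is a form of colour switching~\cite{ADA}.

\begin{lemma}\label{l:closed}
Let $k\in\{3,4\}$, and let $\Omega_m\supseteq B_K$ be $k$-domains in tessellations that agree in $B_K$ with a critical sequence. The probability that the exploration to $B_1$ survives with $\Omega_m^{B_1}\not\subseteq B_K$ is at most $CK^{-x_{k+1}}+o(1)$. Here $x_4=5/4$ and $x_5=2$.
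\end{lemma}

\begin{proof}
Let $D$ be the domain spanned by $B_{K/2}$. By a \emph{crossing arc} we mean a piece of the configuration from a point where it enters $D$ to its first contact with a cell meeting $B_2$, staying in $D$. On our event each of the $k$ strands contains a crossing arc, and these are disjoint from $\Omega_m^{B_1}$.

Fix a further point $w\in\partial\Omega_m$. There is a path in the graph from the central source position to $w$ that avoids the $k$ arcs: follow $\Omega_m^{B_1}$ out to radius nearly $K$, and then stay away from $D$. Choose such a path as a function of the $k$ arcs alone, and take the symmetric difference with it.

The result is a configuration with $k+1$ marks in which the $k$ arcs are still present. Its number $J$ of crossing arcs has the parity of $k+1$, so $J\ge k+1$. It has at most $\binom Jk$ preimages. Our probability is therefore at most $\E\big[\binom Jk;J\ge k+1\big]$. Condition on the outside of $D$, and use Proposition~\ref{p:arms} in the form $\P(J\ge l)\le Ce^{-cl}(K^{-x_{k+1}}+o(1))$.
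\end{proof}

As a first application, the function $F$ is nearly holomorphic in a critical region, whatever lies outside it.

\begin{lemma}\label{l:holo}
Let $\phi$ be smooth with compact support in an open set $V$. Let $\Omega_m\supseteq V$ be $3$-domains in tessellations that agree in $V$ with a critical sequence. Then $\int F_{\Omega_m}\bar\partial\phi\to0$.
\end{lemma}

\begin{proof}
Write $\phi$ as a sum of $O(\eps^{-2})$ functions $\phi_i$, supported in discs $B(z_i,\eps)$, with $\int|\bar\partial\phi_i|=O(\eps)$. Explore to $B(z_i,2\eps)$. On the support of $\phi_i$ we have $F_{\Omega_m}=\E F_{\Omega'}$, where $\Omega'$ is the resulting domain.

If the exploration does not survive, then $F_{\Omega'}$ is constant there and contributes nothing. If $\Omega'$ lies in a fixed small disc about $z_i$ inside $V$, it contributes $o(1)$ by Lemma~\ref{l:smirnov}. The remaining case has probability $O(\eps^{5/4})+o(1)$ by Lemma~\ref{l:closed}. The upper limit of $|\int F_{\Omega_m}\bar\partial\phi|$ is thus $O(\eps^{-2}\cdot\eps\cdot\eps^{5/4})$, for every $\eps>0$.
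\end{proof}

\section{Bound on the effect of a local change}\label{s:local}

This section contains the first component of the proof. Let $\|h\|_r$ denote the supremum of $|h|$ over $4$-domains containing $B_r$.

\begin{proposition}\label{p:contract}
For every $\nu<2$ there exists $C$ such that, in any critical sequence in the plane, odd functions $h_m$ that are harmonic off $B_1$ and bounded by $1$ satisfy $\limsup_m\|h_m\|_r\le Cr^{-\nu}$ for all $r\ge1$.
\end{proposition}

We need two lemmas. The first shows that explorations forget the fine structure of the boundary.

\begin{lemma}\label{l:forget}
Let $\Omega_m$ and $\tilde\Omega_m$ be $4$-domains in a critical sequence whose states have the same limit $(\psi,\theta)$, with $\rad\ge16K$. Give them the same colours and explore to $B_1$. With probability tending to one, if either exploration survives and ends inside $B_K$, then both end in the same $4$-domain.
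\end{lemma}

\begin{proof}
If the limiting gap is zero, both are unlikely to survive. Otherwise take $\eps\ll\delta\ll1$, and work in the disc coordinates of $\Omega_m$.

Three alternating arms from $B(y,3\eps)$ to distance $\delta$, where $y\in\partial\D$, give four strands when the boundary is assigned the colour of the middle arm. By Proposition~\ref{p:arms} and a union bound, this happens at some $y$ with probability $O(\eps^{-1}(\eps/\delta)^2)+o(1)$. An arm from the $3\delta$-neighbourhood of a mark to distance $\sqrt\delta$ is also unlikely. Assume that neither occurs.

Let $\mathcal C_j$ be the set of cells meeting $B_{2K}$ that are joined to the $j$th arc by a path of its colour, avoiding the cells that meet $B_1$. This set is the same for $\Omega_m$ as for the quad $\psi((1-\eps)\overline\D)$. Indeed, suppose a connection exists in one but not in the other. By duality there is a separating path of the opposite colour. One of the two paths then ends in the boundary strip and the other passes round its end, which produces one of the excluded events. The same holds for $\tilde\Omega_m$, so with high probability the two domains have the same sets $\mathcal C_j$.

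If one exploration survives and ends inside $B_K$, then each $\mathcal C_j$ reaches the target, so the other survives too. On survival the strands cut the region outside the target into four sectors, each containing one $\mathcal C_j$. Inside $B_{2K}$ the $j$th strand therefore consists of the edges between $\mathcal C_{j-1}$ and $\mathcal C_j$. The two explorations thus remove the same cells near $B_K$.
\end{proof}

Growing all four strands at the same speed gives a process $X_t$ with $\rad X_t=e^{-4t}\rad X$, whose angles have generator $\cL_1+\dots+\cL_4$. Its relation to Dyson's Brownian motion was found by Cardy~\cite{Car}; see also~\cite{HL}. Let $P_t$ be the semigroup of the angles, killed when the gap vanishes. A function $G$ of the angles is odd if $G(\theta_2,\theta_3,\theta_4,\theta_1+2\pi)=-G(\theta)$.

\begin{lemma}\label{l:dyson}
If $G$ is odd, then $\|P_tG\|_\infty\le Ce^{-8t}\|G\|_\infty$.
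\end{lemma}

\begin{proof}
By~\eqref{eq:Psi} we have $P_tG=e^{-5t}\Psi P^\ast_t(G/\Psi)$, where $P^\ast$ has generator $3(\Delta+\nabla\log\Psi^4\cdot\nabla)$. This process has no collisions, as its gaps behave like Bessel processes of dimension $7/3$. It is reversible for the probability measure $\mu\propto\Psi^4d\theta$, and $G/\Psi$ is odd with $\|G/\Psi\|_{L^2(\mu)}\le C\|G\|_\infty$.

Under $\mu$ the mean angle $s$ is uniform, and independent of $v=(\theta_j-s)_j$, which ranges over a convex set. In a direction $w$ with $\sum w_j=0$, the Hessian of $-\log\Psi^4$ is at least $\frac13\sum_{j<l}(w_j-w_l)^2=\frac43|w|^2$. Let $u$ be odd, and let $\bar u(s)$ be its average over $v$. The Brascamp--Lieb inequality~\cite{BL} gives
$$
3\int|\nabla_vu|^2d\mu\ge4\|u-\bar u\|_2^2.
$$
Shifting the labels adds $\pi/2$ to $s$ and preserves the law of $v$. So $\bar u(s+\pi/2)=-\bar u(s)$, and all frequencies of $\bar u$ are at least $2$ in absolute value. Since $|\nabla u|^2=|\nabla_vu|^2+\frac14(\partial_su)^2$, we get
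$$
3\int|\nabla u|^2d\mu\ge4\|u-\bar u\|_2^2+3\|\bar u\|_2^2\ge3\|u\|_2^2.
$$
Hence $P_t^\ast$ has norm at most $e^{-3t}$ on odd functions in $L^2(\mu)$.

Finally, the drift is the gradient of a concave function and the state space is bounded. So Wang's Harnack inequality~\cite{Wang}, $(P_1^\ast u(\theta))^2\le CP_1^\ast u^2(\theta')$, holds; it follows by coupling with a bounded extra drift and Girsanov's theorem. Integrating over $\theta'$ shows that $P_1^\ast$ maps $L^2(\mu)$ boundedly to $L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:contract}]
Let $\kappa(r)\le1$ be the supremum of $\limsup_m\|h_m\|_r$ over all sequences as in the statement. It is decreasing in $r$. By scaling, odd functions harmonic off $B_s$ satisfy
\begin{equation}\label{eq:scale}
\limsup\|h_m\|_r\le\kappa(r/s)\limsup\|h_m\|_s.
\end{equation}
Fix a large $K$, and write $h_m=h_m'+h_m''$, where
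$$
h_m'(\Omega):=\E\big[h_m(\Omega^{B_1});\,\Omega^{B_1}\subseteq B_K\big].
$$
Both parts are odd and harmonic off $B_1$. By Lemma~\ref{l:closed} and~\eqref{eq:scale},
\begin{equation}\label{eq:second}
\limsup\|h_m''\|_r\le CK^{-2}\kappa(r/2K).
\end{equation}

By Lemma~\ref{l:forget} we may pass to a subsequence along which $h_m'(\Omega_m)\to H(X)$ whenever the states of $\Omega_m$ converge to a state $X$ with $\rad X\ge16K$. The function $H$ is continuous and odd, and by Lemma~\ref{l:sle} it is an observable. For fixed $K$, the family of all functions $H$ arising in this way is equicontinuous, since otherwise a diagonal sequence would contradict Lemma~\ref{l:forget}.

The obstacle to applying Lemma~\ref{l:dyson} is that $H$ depends on $\psi$ as well as on the angles. For $X=(\psi,\theta)$ with $\rad X=\Lambda$, let $X^\circ:=(z\mapsto\Lambda z,\theta)$ be the corresponding round state.

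\begin{claim}
We have $|H(X)-H(X^\circ)|\le\omega(\Lambda)\,\kappa(\Lambda/64K)$, where $\omega$ depends only on $K$ and $\omega(\Lambda)\to0$ as $\Lambda\to\infty$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\phi(z)=\psi(z/\Lambda)$, so that $X=\phi\circ X^\circ$. For states $Y$ with image in $\Lambda\D$, put $g(Y):=H(\phi\circ Y)-H(Y)$. Loewner evolution acts by composition on the right, so $g$ is again an odd observable.

By the distortion theorem, $\phi$ tends to the identity locally uniformly as $\Lambda\to\infty$, uniformly in $X$. By equicontinuity, $|g(Y)|\le\omega(\Lambda)$ when $16K\le\rad Y\le130K$.

Define $g_m(\Omega):=\E g(\Omega^{B_{32K}})$, with $g:=0$ on domains not contained in $\Lambda\D$. This function is odd and harmonic off $B_{32K}$. By Koebe's theorem it is bounded by $\omega(\Lambda)$ for large $m$. Take domains $B_{\Lambda/2}\subseteq\Omega_m\subseteq\Lambda\D$ whose states tend to $X^\circ$. Lemma~\ref{l:obs} gives $g_m(\Omega_m)\to g(X^\circ)$, and the claim follows from~\eqref{eq:scale}.
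\end{proof}

The simultaneous growth $X_t$ is the limit of growing the four strands in turn for short times, so $H(X_t)$ is a martingale. Let $\rad X=\lambda\Lambda$ and $e^{4t}=\lambda$. The function $G(\theta):=H(z\mapsto\Lambda z,\theta)$ is odd and bounded by $\kappa(\Lambda/2)$. The claim and Lemma~\ref{l:dyson} give
$$
|H(X)|=|\E H(X_t)|\le|P_tG(\theta)|+\omega(\Lambda)\kappa(\Lambda/64K)\le\big(C\lambda^{-2}+\omega(\Lambda)\big)\kappa(\Lambda/64K).
$$
By the martingale property, this bound extends to $\rad X\ge\lambda\Lambda$. Exploring first to $B_{\lambda\Lambda}$, we see that it bounds $\limsup\|h_m'\|_{\lambda\Lambda}$. Together with~\eqref{eq:second},
$$
\kappa(\lambda\Lambda)\le\big(C\lambda^{-2}+\omega(\Lambda)\big)\kappa(\Lambda/64K)+CK^{-2}\kappa(\lambda\Lambda/2K),
$$
where $C$ is absolute. Choose $K$ large and then $\lambda$ large. As $\nu<2$, the function $f(r)=r^\nu\kappa(r)$ then satisfies $f(r)\le\frac12f(r/64K\lambda)+\frac12f(r/2K)$ for all large $r$. Hence it is bounded.
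\end{proof}

We now return to a single tessellation of a rectangle $R$ similar to $R(\rho)$. A \emph{box} is a rectangle obtained by repeatedly dividing $R$ into four equal parts, and its \emph{size} is the square root of its area. Fix a large integer $N$. The \emph{grid} of a box $D$ consists of all boxes $N$ generations below that of $D$.

\begin{definition}
A box $D$ of size $s$ is \emph{good} if (G1)--(G3) hold, and \emph{bad} otherwise. In (G2) and (G3), $Q$ ranges over quads that are unions of grid boxes within distance $Ns$ of $D$, with marks at grid points.
\begin{enumerate}[\quad(G1)]
\item Every grid box within distance $2Ns$ of $D$ contains a point of $\eta$.
\item $|Z(Q)-\Car(Q)|\le1/N$ if $Q$ does not touch $\partial R$.
\item $Z(Q)\ge c_0$ if $Q$ is a rectangle of aspect ratio at most $4$, marked at its corners.
\end{enumerate}
\end{definition}

Goodness depends only on the points within distance $3Ns$ of $D$. If we rescale tessellations around good boxes and let $N\to\infty$, then a subsequence is critical.

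\begin{proposition}\label{p:local}
For every $\nu<2$ there exist $N$ and $C$ with the following property. Let $\eta$ and $\tilde\eta$ agree outside a box $D$ of size $s$ and centre $x$. Suppose that all boxes of size at most $r$ that strictly contain $D$ are good for $\eta$.
\begin{enumerate}[\quad(a)]
\item If a domain contains $B(x,r)$ and has no source in it, then the laws of the pairing of its sources for $\eta$ and $\tilde\eta$ differ by at most $C(s/r)^\nu$ in total variation.
\item If $r$ is the size of $R$, then $|\P(H_R|\eta)-\P(H_R|\tilde\eta)|\le C(s/r)^\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Propositions~\ref{p:arms} and~\ref{p:contract} and compactness, we can choose a large power of two $\lambda$, and then $N$, so that the following hold for every point $y$ within distance $2\rho_0t$ of a good box of size $t$. The norms are centred at $y$.
\begin{enumerate}[\quad(1)]
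\item Suppose that $y$ is at distance at least $Nt$ from $\partial R$. Then $\|h\|_{\lambda t}\le\lambda^{-\nu}\|h\|_t$ for all odd $h$ harmonic off $B(y,t)$. Moreover, six strands from outside $B(y,\lambda t)$ reach $B(y,t)$ with probability at most $\frac12\lambda^{-\nu}$.
\item Suppose that $y\in\partial R$ is a corner, or is at distance at least $Nt$ from all corners, and that $Nt$ is less than the size of $R$. Then the exploration of a $4$-domain from $B(y,\lambda t)\cap R$ to $B(y,t)\cap R$ survives with probability at most $\lambda^{-\nu}$.
\end{enumerate}
On a side, (2) is the boundary case $x_4=2$. At a corner, the mark there acts as the extra source. We use $x_3=1$, and the exponent is doubled by the map $z\mapsto\sqrt z$.

We may assume that $r/s$ is large. By (G1) the two tessellations differ only in $B(x,Cs)$. By~\eqref{eq:example} and (1), the function $h=Z-\tilde Z$ satisfies $\|h\|_t\le C(s/t)^\nu$ for all $t\le r$ that are at most the distance from $x$ to $\partial R$.

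For (b), continue with (2), first around the nearest point of $\partial R$ and then around the nearest corner. Only boundedly many scales are lost in the transitions.

For (a), let $d(t)$ be the largest total variation distance over domains containing $B(x,t)$ with an even number of marks and no other source. Explore from $B(x,\lambda t)$ to $B(x,t)$, and distinguish whether at most two, exactly four, or at least six marks remain. This gives $d(\lambda t)\le\|h\|_t+\frac12\lambda^{-\nu}d(t)$ for $Cs\le t\le r/N$. Hence $d(t)\le C(s/t)^\nu$ for $t\le r$. Conditioning on the configuration outside the domain spanned by $B(x,r/2)$ proves (a).
\end{proof}

\section{Deviations from the mean}\label{s:mart}

From now on $\eta$ is a Poisson process of unit intensity in $R$, unless stated otherwise. Fix $\nu\in(3/2,2)$, the corresponding $N$, and $\delta>0$ with $(1-\delta)(2\nu-2)>1$. Let $p(s)$ be the supremum, over all rectangles $R$, of the probability that a box of size $s$ is bad. We write $s_D$ for the size of $D$.

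\begin{proposition}\label{p:mart}
Let $D_0$ be a union of at most nine boxes of size $r$, and let $X=X(\eta)$ satisfy $|X|\le A$. Suppose that changing $\eta$ inside a box $D\subseteq D_0$ changes $X$ by at most $A(s_D/r)^\nu$ whenever all boxes of size at most $r$ that strictly contain $D$ are good. Then, for large $r$,
$$
\big|X-\E[X\,|\,\eta\setminus D_0]\big|\le|W|+CA\sum_D(s_D/r)^\nu\,\mathbf 1_{E_D},
$$
the sum being over boxes $D\subseteq D_0$ with $r^\delta\le s_D\le r$. Here
$$
\P(|W|\ge t)\le2\exp\big(-c\,(t/A)^2\,r^{(1-\delta)(2\nu-2)}\big),
$$
the event $E_D$ depends only on the points within distance $3Ns_D$ of $D$, and $\P(E_D)\le r^4p(s_D)$.
\end{proposition}

\begin{proof}
Reveal $\eta\setminus D_0$. Then reveal the smallest boxes of size at least $r^\delta$ one at a time, in depth-first order, so that the parts of any box are consecutive. A box is \emph{spoiled} from the first moment when its conditional probability of being bad exceeds $r^{-4}$. Let $E_D$ be the event that $D$ is ever spoiled. It is local because goodness is, and Doob's maximal inequality bounds its probability.

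Group the increments of the Doob martingale of $X$ into steps. If the next smallest box lies in no spoiled box, reveal it alone; this is a \emph{small step}. Otherwise reveal all that remains of the largest spoiled box containing it.

In either case the step takes place in a box $D$ whose strict ancestors are unspoiled. Complete the revealed points by an independent sample. With conditional probability at least $1-r^{-4}\log_2r$, all these ancestors are then good. Inserting the true points of $D$ in place of the sampled ones, we see that the martingale changes by at most $CA(s_D/r)^\nu$.

Each spoiled box is used at most once, which accounts for the sum. The small steps are chosen predictably, so their total $W$ is a martingale. It has $O(r^{2-2\delta})$ increments, each at most $CAr^{-(1-\delta)\nu}$, and Azuma's inequality applies.
\end{proof}

\begin{lemma}\label{l:length}
Let $a\in(0,1)$ and $b>0$. Suppose that $p(s)\le\min\{s^{-40/\delta},e^{-bs^a}\}$ for $r^\delta\le s\le r$. Apply Proposition~\ref{p:mart} to at most $r$ sets $D_0$ with bounded overlap, and let $Y$ be the sum of $(s_D/r)\mathbf 1_{E_D}$ over all of them. Then, for large $r$,
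$$
\P(Y\ge y)\le2\exp(-c\,b\,r^ay),
$$
where $c>0$ does not depend on $b$, $r$ or the number of sets.
\end{lemma}

\begin{proof}
We have $\P(E_D)\le r^{-16}e^{-bs_D^a/2}$. Divide the events of each size $s$ into boundedly many classes of independent events. Apply H\"older's inequality over sizes and classes, with weights proportional to $(s/r)^{1-a}$. This bounds $\E e^{\mu Y}$ by the maximum of $\E\exp(C\mu(s/r)^aJ)$, where $J$ counts the events that occur in one class. For $\mu=br^a/2C$ this is at most $(1+r^{-16})^{9r^3}\le2$.
\end{proof}

\section{The probability of a bad box}\label{s:bad}

This section contains the third component of the proof.

\begin{proposition}\label{p:bad}
For every $a<1$ there exists $b>0$ such that $p(s)\le e^{-bs^a}$ for all large $s$.
\end{proposition}

The induction starts from the work of~\cite{ARG}. Theorem~1.3 and Proposition~3.1 there imply the following. For every $\sigma>0$ there exists $c>0$ such that, for $\rho\in[\sigma,1/\sigma]$, large $n$, and any axis-parallel $R'\subseteq R(\rho)$ of area at least $\sigma$,
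\begin{equation}\label{eq:seed}
\P_{R(\rho)}\big(\P(H_{R'}|\eta)<c\big)\le4\exp\big(-c\,e^{(\log\log n)^2}\big).
\end{equation}
We choose $c_0$ smaller than this constant for $\sigma=1/100$, and smaller than half of Cardy's value for the long crossing of a $4:1$ rectangle.

\begin{lemma}\label{l:seed}
For every $N$ and $A$ we have $p(s)\le s^{-A}$ for all large $s$.
\end{lemma}

\begin{proof}
Call a probability negligible if it decays faster than any power of $s$. The failure of (G1) is negligible. For (G3), apply~\eqref{eq:seed} in the part of $R$ covered by the threefold enlargement of $Q$, conditionally on the number of points there. Up to a negligible probability, these points determine the tessellation of $Q$.

For (G2), Theorem~\ref{thm:cardy} gives $\E Z(Q)-\Car(Q)\to0$. Partition $R$ finely, and let $Y_j$ be the change in $Z(Q)$ when the points of the $j$th part are deleted. In the natural filtration, the martingale increments of $Z(Q)$ are $\E[Y_j|\mathcal F_j]-\E[Y_j|\mathcal F_{j-1}]$. Use the inequalities of Burkholder~\cite{Bur} and Stein~\cite{Ste}, refine the partition, and apply~\eqref{eq:inf}. For every $l\ge2$ this gives
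$$
\big\|Z(Q)-\E Z(Q)\big\|_l\le C_l\,\Big\|\Big(\sum_{x\in\eta}\Inf_x^2\Big)^{1/2}\Big\|_l.
$$
For a monotone event, the sum of squared influences over a set of cells is at most the largest probability that an algorithm determining the event queries one of them~\cite{SS}; this form is proved in the appendix of~\cite{ARG}. Explore the red clusters of either of the two sides to be joined. Every small cell is at distance $cs$ from one of these sides, so the sum is at most twice the largest one-arm probability from $\sqrt s$ to $cs$.

By (G1) and (G3) at the intermediate scales, this is at most $s^{-c}$, up to a negligible probability. Hence the $l$th norm is $O(s^{-c/2})$ for every $l$, and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bad}]
Let $s_0$ be such that $p(s)\le1/2$ for $s\ge s_0$. Let $b\in(0,1]$, and suppose that $p(s)\le e^{-bs^a}$ for $s_0\le s\le L/2$. We shall deduce this bound for $s=L$, provided that $L$ exceeds a threshold independent of $b$. The proposition follows by taking $b$ so small that the bound holds up to the threshold. By Lemma~\ref{l:seed} we may assume that $bL^a\ge\log L$.

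Fix a box of size $L$, centred at the origin. Except with probability $e^{-cL}$, condition (G1) holds and all nearby cells have diameter at most $\sqrt L$. There are boundedly many quads in (G2) and (G3). By duality it suffices to bound, for each of them, the probability that $Z(Q)<\Car(Q)-2\eps$, where $2\eps:=\min\{1/N,c_0\}$.

{\em Reduction to contour integrals.} Move the two sides of $Q$ that are to be joined slightly outwards, unless they lie on $\partial R$, and the other two slightly inwards. We obtain a polygon $P$ with $\Car(P)\ge\Car(Q)-\eps$. Let $\Omega$ be the domain spanned by $P$. Choose, as a function of $\partial\Omega$, an order-preserving map $w\mapsto w'$ from $\partial P$ to $\partial\Omega$ that moves points by $O(\sqrt L)$ when the cells are small and fixes the marks lying on $\partial R$. This gives $\Omega$ four marks, and $Z(Q)\ge Z(\Omega)$.

Let $F$ be the function $F_\Omega$ for the first three marks, and put $f(w):=F(w')$. Then $f$ maps $\partial P$ monotonically into the boundary of the triangle, each arc into the corresponding side. Its value at the fourth mark is $\tau^3+Z(\Omega)(\tau-\tau^3)$.

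\begin{claim}\label{c:riesz}
There are $\eps'>0$ and finitely many polynomials $q$, independent of $L$, such that $Z(\Omega)\ge\Car(P)-\eps$ if $|\oint_{\partial P}f(z)q(z/L)\,dz|\le\eps'L$ for each of them.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise rescale and use Helly's selection theorem. We obtain a monotone limit $f$ whose integral against every polynomial vanishes. By the theorems of F.~and M.~Riesz~\cite[Chapters~3 and~10]{Dur}, it is the boundary function of a bounded holomorphic function, and it is continuous because it has bounded variation. By the argument principle it is the conformal map onto the triangle. Its value at the fourth mark is therefore $\tau^3+\Car(P)(\tau-\tau^3)$, a contradiction.
\end{proof}

Fix one of these polynomials, and write $q$ for $q(\cdot/L)$. Let $r=L/M$, where $M$ is a large power of two. Constants below do not depend on $M$ unless indicated.

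Take a smooth cutoff $\chi$ on $P$, with $|\nabla\chi|\le C/r$, which vanishes within distance $C_1r$ of $\partial P$ and equals one outside the layer $\Gamma$ of width $2C_1r$. For $C_1$ large we can write $\chi q=\sum_i\phi_i$, with $O(M^2)$ terms satisfying $|\nabla\phi_i|\le C/r$. Each $\phi_i$ is supported well inside a union $D_i$ of nine boxes of size $r$, at distance at least $r$ from $\partial P$. Put
$$
X_i:=\frac1r\int F\,\bar\partial\phi_i.
$$
Let $w_z$ be the point of $\partial P$ nearest to $z$. Since $\bar\partial(\chi q)=q\bar\partial\chi$ and $f$ has bounded variation, Stokes' formula gives
\begin{equation}\label{eq:stokes}
\frac1L\Big|\oint_{\partial P}fq\,dz\Big|\le\frac2M\sum_i|X_i|+\frac C{Lr}\int_\Gamma|F(z)-f(w_z)|+\frac CM.
\end{equation}
We bound the first two terms by $\eps'/3$ each.

{\em The boundary term.} Let $A$ be a large constant, and let $w_z$ be at distance at least $2Ar$ from the corners and marks of $P$. Explore to a connected target of diameter $O(r)$ containing $z$ and $w_z'$. The two values of $F$ agree unless the exploration survives, which requires a monochromatic arm from the target to distance $Ar$. If all boxes containing $w_z$ with sizes in $[r,Ar]$ are good, this has probability at most $CA^{-c}$, by (G3).

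Fix $A$ so that this is much smaller than $\eps'$, and take $M\gg A/\eps'$. The boundary term can then exceed $\eps'/3$ only if, for some size $s\in[r,Ar]$, at least $cM$ of the $O(M)$ boxes of size $s$ along $\partial P$ are bad. A fixed proportion of any such family is independent. By the induction hypothesis, the probability is at most $C_M\exp(-cMbr^a)$.

{\em The bulk term.} Change $\eta$ in a box $D\subseteq D_i$ of size $s$ and centre $x$, whose strict ancestors up to size $r$ are good. If $s/r$ is small, then $\Omega$ is unchanged. By Proposition~\ref{p:local}(a), $F(z)$ changes by at most $C\min\{1,(s/|z-x|)^\nu\}$ for $z\in D_i$. Since $\nu<2$, integration shows that $X_i$ changes by at most $C(s/r)^\nu$. So Proposition~\ref{p:mart} applies to each $X_i$.

By Lemma~\ref{l:seed}, for arbitrarily large $N$, and Lemma~\ref{l:holo}, the points in $D_i$ are with probability tending to one such that $X_i=o(1)$, whatever the points outside. Hence $\E[X_i\,|\,\eta\setminus D_i]\to0$ uniformly as $L\to\infty$ with $M$ fixed. By our choice of $\delta$, each martingale term satisfies $|W_i|\le M^{-2}$ except with probability $e^{-L}$. Therefore, with $Y$ as in Lemma~\ref{l:length},
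$$
\frac2M\sum_i|X_i|\le o(1)+\frac CM+\frac{CY}M.
$$
This exceeds $\eps'/3$ only if $Y\ge cM$, which has probability at most $2\exp(-cMbr^a)$.

{\em Conclusion.} Combining these bounds with~\eqref{eq:stokes} and Claim~\ref{c:riesz}, we get
$$
p(L)\le C_M\,e^{-cL}+C_M\exp\big(-c\,M^{1-a}\,bL^a\big).
$$
Fix $M$ so that $cM^{1-a}\ge2$. Since $\log L\le bL^a\le L^a$, the right-hand side is at most $e^{-bL^a}$ for all $L$ above a threshold independent of $b$.
\end{proof}

\section{The rate of decay}\label{s:upper}

It remains to combine the three components.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rect}]
Scale $R$ to have area $n$, and first let $\eta$ be Poisson. By Proposition~\ref{p:local}(b), Proposition~\ref{p:mart} applies to $X=\P(H_R|\eta)$ with $D_0=R$ and $r=\sqrt n$. The sum in that proposition is at most $Y^\nu$. Lemmas~\ref{l:length} and~\ref{l:seed} and Proposition~\ref{p:bad} give
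$$
\P(|X-\E X|\ge t)\le2\exp\big(-c\,t^2n^{(1-\delta)(\nu-1)}\big)+2\exp\big(-c\,t^{1/\nu}n^{a/2}\big).
$$
Take $\nu$ close to $2$, $\delta$ small and $a$ close to $1$. For $1/n\le t\le1$ the right-hand side is at most $4\exp(-n^{-\eps/2}\min\{t^2n,\sqrt{tn}\})$.

Conditioning on $|\eta|=n$ multiplies probabilities by at most $C\sqrt n$. Integrating the tail, we see that it moves the mean by at most $n^{-1/2+\eps/3}$. The bound to be proved is trivial unless $t\ge\frac12n^{-1/2+\eps/2}$. In that range the shift is $o(t)$, and the factor $C\sqrt n$ is absorbed on replacing $n^{-\eps/2}$ by $n^{-\eps}$. This proves Theorem~\ref{thm:rect}.

For the last assertion of Theorem~\ref{thm:main}, note that $\min\{t^2n,\sqrt{tn}\}\ge t\sqrt n$ when $n^{-1/2}\le t\le1$, and that other values of $t$ are trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Tessellate $R$ by the traces of the cells of the Poisson process in the plane. Extend the boxes periodically, and impose (G1) also outside $R$. In Lemma~\ref{l:seed}, replace~\eqref{eq:seed} by its analogue for $\P^\ast$~\cite[Corollary~8.1]{ARG}, decreasing $c_0$ if necessary.

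A change in a box $D$ outside $R$, with good ancestors, either leaves the tessellation of $R$ intact or alters it within distance $Cs_D$ of a point of $\partial R$. The proof of Proposition~\ref{p:local}(b) covers this case. Now argue as above, with $D_0$ the union of $R$ and its eight neighbours. The points outside $D_0$ affect the conditional mean by at most $e^{-cn}$.
\end{proof}

\section{Lower bounds}\label{s:lower}

We return to $n$ uniform points, and scale all rectangles to have area $n$. The idea behind part (a) is that stretching a rectangle changes its crossing probability by a constant, through only $O(n)$ local changes of the tessellation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Write $Z(\eta)=\P(H_R|\eta)$, and let $u(\rho)$ and $\sigma^2(\rho)$ be its mean and variance. By Lemmas~\ref{l:seed} and~\ref{l:rough}(b), $u$ converges to Cardy's value, which is strictly decreasing in $\rho$. It suffices to prove that for $\gamma=n^{-\eps/5}$, uniformly in $\rho$,
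\begin{equation}\label{eq:flux}
|u'(\rho)|\le n^{o(1)}\big(\gamma^{1/4}+\gamma^{-2}\sqrt n\,\sigma(\rho)\big).
\end{equation}
Indeed, if $\sigma^2<n^{-1-\eps}$ throughout $[1,1+\eps]$, then $u'\to0$ uniformly there, which is impossible.

Let $\eta$ consist of the first $n-1$ points. For each vertex $v$ of its tessellation, including boundary vertices and corners, let $C_v$ be the circle about $v$ through the nearest points of $\eta$. The combinatorial type of the tessellation of $\eta+x$, and hence $Z(\eta+x)$, depends only on which of these circles enclose $x$.

Vary $\rho$, stretching the points with the rectangle. The type changes when one point crosses a circle determined by the others. Each change is seen in this way by $d_v=4$, $3$ or $2$ points, according as $v$ is interior, on a side or a corner. By exchangeability,
\begin{equation}\label{eq:deriv}
u'(\rho)=\E\sum_v\frac1{d_v}\int_{C_v\cap R}V(x)\,[Z](x)\,|dx|.
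\end{equation}
Here $[Z]$ is the jump of $Z(\eta+\cdot)$ across $C_v$, and $V$ is the normal velocity of $x$ relative to the circle.

We have $|V|\le C\cdot\mathrm{radius}(C_v)$. For interior $v$ this is because the error in interpolating $\zeta^2$ by $\zeta^{-1},1,\zeta$ at three points $\zeta_j$ of the unit circle is $\zeta^{-1}\prod_j(\zeta-\zeta_j)$, which is bounded. For the other vertices it is immediate from the formula for $v$.

Except with probability smaller than any power of $n$, all radii are at most $\log n$ and every disc of radius $10\log n$ contains at most $\log^3n$ points. By Lemma~\ref{l:seed} and Proposition~\ref{p:local}(b), we may also assume that $|[Z]|\le n^{-1+o(1)}$ everywhere. The exceptional event contributes negligibly to~\eqref{eq:deriv}, and we ignore it.

Divide $R$ into boxes $B$ of size about $1/\gamma$. Call $x\in C_v$ \emph{regular} if it is at distance at least $10\log n$ from the boundary of its box, if $C_v$ has radius at least $2\gamma$, and if no other circle comes within $2\gamma$ of $x$.

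The expected length of the irregular points is at most $\gamma^{1/4}n^{1+o(1)}$. For the first two conditions this is clear. If two circles have centres at least $\sqrt\gamma$ apart, the part of one within $2\gamma$ of the other lies in a strip of width $C\sqrt\gamma\log n$, and so has length $O(\gamma^{1/4}\log n)$. If the centres are closer, some further point of $\eta$ lies within $2\sqrt\gamma$ of $C_v$. The expected number of such circles is $O(n\sqrt\gamma\log n)$. The irregular points thus contribute the first term of~\eqref{eq:flux}.

For regular $x$, with unit normal $e$, we have
$$
[Z](x)=\frac1\gamma\int_0^\gamma\big(Z(\eta+x+te)-Z(\eta+x-te)\big)\,dt.
$$
Regularity and $V$ are determined by the points in the box $B$ of $x$. Let $\mathcal N$ record which of the $n$ points lie in which box, and put
$$
Y_B:=\E[Z\,|\,\mathcal N,\text{ the positions in }B]-\E[Z\,|\,\mathcal N].
$$
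We may replace $Z$ by $Y_B$ in the regular part of~\eqref{eq:deriv}. Each point of $R$ has the form $x\pm te$ for at most $n^{o(1)}$ circles, and the Jacobian is of order one. So this part is at most
$$
n^{o(1)}\gamma^{-1}\sum_B\E\big[|Y_B|\cdot\#\{\text{points in }B\}\big]\le n^{o(1)}\gamma^{-3}\sum_B\|Y_B\|_2.
$$
The boxes are independent given $\mathcal N$, so $\sum_B\|Y_B\|_2^2\le\sigma^2$. There are $O(n\gamma^2)$ of them, and the Cauchy--Schwarz inequality gives the second term of~\eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $L=\sqrt n$, $k=\lceil L^{2/3}\rceil$ and $w=L/k$, and let $K$ be a large integer. Consider $k$ columns of points, at abscissae $(j-\frac12)w$ and at mid-height in the square. Each has $Kk$ points with spacing $w/Kk$, and alternate columns are shifted by half a spacing. Suppose that the central horizontal strip of height $6w$ contains no other points.

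Apart from the top and bottom rows, the cells of these points are adjacent as in the triangular lattice, and the first and last columns touch the sides of the square. This remains true if each point is moved by at most $n^{-10}$. A piece of the triangular lattice with $k$ columns and $Kk-2$ rows contains $\lfloor K/2\rfloor$ disjoint pieces with $k$ rows, each crossed horizontally with probability bounded below. Hence $\P(H_S|\eta)\ge1-\eps$ if $K$ is large.

The probability of such an arrangement is at least $n^{-CKk^2}(1-6w/L)^n$. Since $k^2$ and $nw/L$ are both of order $n^{2/3}$, this is at least $\exp(-C_\eps n^{2/3}\log n)$.
\end{proof}

\end{document}
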